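\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\AK}{\mathcal{AK}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[Maximal oscillation for every circle action]{Maximal oscillation via spreading of orbits: Anosov-Katok diffeomorphisms for every circle action and every Liouville number}
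\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an effective smooth circle action on a compact connected manifold of dimension at least two, and let $\alpha$ be a Liouville number. We find all ergodic measures of a Baire generic map in the closure of the conjugacy class of $S_\alpha$, and we prove that this map is maximally oscillating. The same holds when $\alpha$ is allowed to vary, which extends a theorem of Talebi from the annulus to all circle actions. Away from the fixed points and the boundary, the points that do not oscillate maximally form a set of Hausdorff dimension at most one. For $C^r$ maps with $r\geq1$, this set is empty if the fixed points and the boundary together form a connected set, and has dimension exactly one otherwise. On the annulus, in class $C^\infty$, the Liouville condition is also necessary.
\end{abstract}

\maketitle
\tableofcontents

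\section{Introduction}

We pursue two goals. The first is to describe the statistics of a Baire generic dissipative Anosov-Katok diffeomorphism, for an arbitrary circle action and an arbitrary Liouville rotation number. The second is to find the exact size of the set of points that escape this description.

\subsection{Anosov-Katok diffeomorphisms of a manifold with a circle action}
Anosov and Katok \cite{AK70} built ergodic volume preserving diffeomorphisms as limits of conjugates of elements of a circle action. For locally free actions on closed manifolds, Fathi and Herman \cite{FH77} showed that a generic limit is minimal and uniquely ergodic. Fayad and Katok \cite{FK04} proved that a generic area preserving limit on the disc, the annulus or the sphere has three ergodic measures, and they discussed the conservative construction for general actions. Fayad and Saprykina \cite{FS05} obtained generic weak mixing for each Liouville rotation number.

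Without an invariant volume the picture changes. Talebi \cite[Theorem A]{Ta20} proved that a generic limit of conjugates of rotations of the annulus has two ergodic measures, one on each boundary circle, and is maximally oscillating. His theorem concerns the annulus only, does not prescribe the rotation number, and describes Lebesgue almost every point. We remove these three restrictions.

Throughout, $M$ is a compact connected smooth manifold of dimension $d\geq2$, possibly with boundary, and $S=(S_t)_{t\in\T}$ is an effective smooth action of $\T=\R/\Z$ on $M$. We write $F$ for the set of fixed points of the action, and we put
$$\Sigma:=F\cup\partial M,\qquad \Sigma_f:=\Fix(f)\cup\partial M$$
for a map $f$ of $M$. For $r\in\{0,1,\dots,\infty\}$, let $\AK^r_\alpha$ be the closure in $\Diff^r(M)$ of $\{hS_\alpha h^{-1}:h\in\Diff^\infty(M)\}$, and let $\AK^r$ be the closure of the union of these sets over $\alpha\in\T$. These are Baire spaces. On the annulus, $\AK^r$ is the space studied in \cite{Ta20}, since smooth conjugacies are dense among $C^r$ ones. Recall that an irrational $\alpha$ is \emph{Liouville} if for every $n$ there is a fraction $p/q$ with $q\geq2$ and $|\alpha-p/q|<q^{-n}$. From now on,
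\begin{center}
$\Lambda$ denotes either $\AK^r$, or $\AK^r_\alpha$ with $\alpha$ a Liouville number.
\end{center}

\begin{mainthm}\label{A}
A Baire generic map $f\in\Lambda$ is maximally oscillating. If $\Sigma_f$ is empty, $f$ is uniquely ergodic. Otherwise its ergodic measures are the Dirac masses at its fixed points, together with exactly one measure on each boundary component that contains no fixed point of $f$.
\end{mainthm}

\begin{definition}
The \emph{empirical measures} of a point $x$ are $e_n^f(x):=\frac1n\sum_{i=0}^{n-1}\delta_{f^i(x)}$. The point is \emph{non-statistical} if they do not converge. It \emph{oscillates maximally} if they accumulate on every $f$-invariant probability measure. The map $f$ is \emph{maximally oscillating} if Lebesgue almost every point oscillates maximally.
\end{definition}

The action alone decides whether the generic map is non-statistical.

\begin{corollary}\label{cor}
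Assume that $r\geq1$ or $F=\emptyset$, and let $b$ be the number of boundary components disjoint from $F$. For a generic $f\in\Lambda$, the set $\Fix(f)$ is homeomorphic to $F$ and misses exactly $b$ boundary components. If $\#F+b\leq1$, then $f$ is uniquely ergodic. If $2\leq\#F+b\leq\infty$, then almost every point is non-statistical.
\end{corollary}

For instance, the generic map has two ergodic measures on the annulus, the disc and the two-sphere, and one on the M\"obius band. Since $\chi(F)=\chi(M)$, the second case of the corollary holds for every action on a closed manifold whose Euler characteristic is neither $0$ nor $1$.

Maximal oscillation was discovered by Hofbauer and Keller \cite{HK95} for quadratic maps, and was later found for rational maps by Talebi \cite{Ta22}. See \cite{Be26} for a recent survey.

\subsection{The points that do not oscillate}
Theorem \ref{A} leaves out a set of measure zero. This set is in fact much smaller, and one sequence of times serves for all the remaining points.

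\begin{mainthm}\label{B}
For a Baire generic $f\in\Lambda$ there is a set $E\subset M$ of Hausdorff dimension at most one with the following property. For every $f$-invariant probability measure $\nu$ there are integers $n_j\to\infty$ such that
$$e^f_{n_j}(x)\longrightarrow\nu\qquad\text{for every }x\notin \Sigma_f\cup E.$$
Moreover:
\begin{enumerate}
\item[(i)] If $\Sigma$ is connected or empty, one can take $E=\emptyset$.
\item[(ii)] If $\Sigma$ is disconnected, and $r\geq1$ or $F=\emptyset$, then the set of points of $M\setminus\Sigma_f$ that do not oscillate maximally has Hausdorff dimension exactly one.
\end{enumerate}
\end{mainthm}

\begin{example}
Let $S_t(z_1,z_2)=(e^{2\pi it}z_1,z_2)$ on $\mathbb S^3\subset\mathbb C^2$, and let $r\geq1$. The fixed points of a generic $f\in\Lambda$ form a circle. The empirical measures of \emph{every} other point accumulate on all probability measures on this circle.
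\end{example}

By contrast, for the non-statistical intermittent maps studied by Coates and Gelfert \cite{CG25}, the points with convergent empirical measures form a set of full Hausdorff dimension.

\subsection{The rotation number}
On the annulus, Herman's last geometric theorem \cite{FK09} shows that our range of rotation numbers is optimal. It plays the same role in the conservative theory \cite{FK04,FS05}.

\begin{mainthm}\label{C}
Let $S$ be the action by rotations on $\mathbb A=\T\times[0,1]$. If $\alpha\in\T$ is not Liouville, every $f\in\AK^\infty_\alpha$ has a set of positive measure of points with convergent empirical measures. Hence $\AK^\infty_\alpha$ contains a maximally oscillating map if and only if $\alpha$ is Liouville.
\end{mainthm}

\subsection{Strategy}
As in \cite{Ta20,Ta22}, we show that the statistics can be changed by small perturbations, and then apply Baire's theorem. The main difficulty is that the usual conjugacies commute with a periodic element $S_{p/q}$, so they preserve the fixed set of $S_{1/k}$ for every divisor $k$ of $q$. If $\alpha=\sum 2^{-n!}$, all the very good approximations of $\alpha$ have even denominator. The usual scheme then never moves the core circle of a M\"obius band, and cannot destroy the measure it carries.

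Lemma \ref{local} removes this obstruction. We insert an exponentially small translation that breaks the symmetry, amplify it by a slowly varying expansion, and cancel it after the expansion has been undone. This spreads every non-fixed orbit, and it turns statements on almost every orbit into statements on all orbits. Amplification by conjugation with a flow is a familiar device in the study of distortion in transformation groups \cite{CF06}. The other ingredient, Lemma \ref{conc}, redistributes cells as in \cite{AK70,FK04}, with polynomial estimates as in \cite{FS05}. We move the cells through very thin tubes, and this gives the bound on the dimension.

\subsection*{Questions:}
The following problems are not settled here.

\medskip\noindent\textbf{Question:} For $r<\infty$, or for $d\geq3$, for which Diophantine numbers $\alpha$ does Theorem \ref{A} hold in $\AK^r_\alpha$?

\medskip\noindent\textbf{Question:} Does every real-analytic circle action give rise to real-analytic maps with the properties in Theorems \ref{A} and \ref{B}? For analytic symplectic constructions on surfaces, see \cite{Be26,De26}.

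\medskip\noindent Our results concern the spaces $\Lambda$. They do not answer the question, raised in \cite{Ta20} after Takens \cite{Tak08}, whether non-statistical maps are generic in some open set of diffeomorphisms.

\section{Perturbations by conjugacy; the general setting}\label{setting}

Fix a Riemannian metric on $M$ of diameter at most $1$. Let $d_w\leq1$ be the Wasserstein distance on the space $\mathcal M_1(M)$ of probability measures. It induces the weak-$*$ topology and is convex in each variable. The Hausdorff content $\mathcal H^s_\infty(T)$ of a set $T$ is the infimum of $\sum_i(\operatorname{diam}T_i)^s$ over the countable covers $(T_i)$ of $T$.

We call \emph{rotation} a map $hS_\alpha h^{-1}$ with $h\in\Diff^\infty(M)$ and $\alpha$ Liouville, where $\alpha$ is the given number if $\Lambda=\AK^r_\alpha$. Rotations are dense in $\Lambda$. When we perturb a rotation we rename the action $hSh^{-1}$ as $S$, so it is enough to perturb $S_\alpha$. In Sections \ref{setting} and \ref{moving}, the action $S$ and the Liouville number $\alpha$ are fixed, and \emph{invariant} means $S$-invariant.

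Let $m_x$ be the invariant probability measure on the $S$-orbit of $x$. It depends continuously on $x$. For $\mu\in\mathcal M_1(M)$ put $\bar\mu:=\int m_y\,d\mu(y)$. Since $\alpha$ is irrational, $\mu$ is $S_\alpha$-invariant if and only if $\mu=\bar\mu$. For $f=gS_\alpha g^{-1}$, unique ergodicity of the circle rotation gives
\begin{equation}\label{unif}
e^f_n(g(x))\longrightarrow g_*m_x\quad\text{uniformly in }x\in M,
\end{equation}
and the $f$-invariant measures are the averages of the measures $g_*m_x$.

\begin{definition}
A sequence $(h_n)$ in $\Diff^\infty(M)$ is \emph{admissible} if $h_nS_\alpha h_n^{-1}\to S_\alpha$ in the $C^\infty$ topology.
\end{definition}

\begin{lemma}\label{compose}
Let $(h_n)$ be admissible and $g\in\Diff^\infty(M)$. Then $(gh_n)S_\alpha(gh_n)^{-1}\to gS_\alpha g^{-1}$, and
$$\sup_{x\in M}\ d_w\Big((gh_n)_*m_x\,,\ \int g_*m_y\ d\big((h_n)_*m_x\big)(y)\Big)\longrightarrow0.$$
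\end{lemma}

\begin{proof}
The first claim is clear. Take any points $x_n$ and put $\mu_n=(h_n)_*m_{x_n}$. The two measures in the statement are $g_*\mu_n$ and $g_*\bar\mu_n$. As $\mu_n$ is invariant under $h_nS_\alpha h_n^{-1}$, every accumulation point $\mu$ of $(\mu_n)$ satisfies $\mu=\bar\mu$. The maps $g_*$ and $\mu\mapsto\bar\mu$ are continuous on the compact space $\mathcal M_1(M)$, and the claim follows.
\end{proof}

The letter $N$ will denote either $M$ or a component of $\partial M$. We put $\Sigma_N:=(F\cap N)\cup\partial N$. The action on $N$ is effective, because an isometry of $M$ that fixes a boundary component pointwise is the identity. Let $R_N$ be the set of points of $N\setminus\partial N$ with trivial isotropy. We use three standard facts. The first two are the slice theorem and the principal orbit theorem \cite{Br72}.

\begin{enumerate}
\item[(S1)] Let $x_0\in N\setminus\Sigma_N$ have isotropy of order $k$. Its orbit has arbitrarily small invariant neighborhoods in $M$ of the form
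$$(\R\times D)/\big((t+1,u)\sim(t,\rho u)\big),\qquad S_s[t,u]=[t+ks,u],$$
where $\rho$ is orthogonal, $\rho^k=\Id$, and $x_0=[0,0]$. Here $D=D_0=\R^{d-1}$ if $N=M$. Otherwise $D=D_0\times[0,\infty)$ with $D_0=\R^{d-2}$. In both cases $\rho D_0=D_0$, and $N$ is given by $u\in D_0$.
\item[(S2)] The set $R_N$ is open, has full measure in $N$, and is a principal circle bundle over a manifold. If $O\subset N$ is open, invariant and connected, then $R_N\cap O$ is connected.
\item[(S3)] Let $W\subset R_N$ be open, invariant and connected, and let $y\in W$. Then $W$ contains an open set of full measure of the form $U\times\T$, where $U$ is an open subset of a Euclidean space, star-shaped about $0$, $y=(0,0)$, and $S_s(u,t)=(u,t+s)$.
\end{enumerate}
To get (S3), put a complete metric on $W/S$, remove the cut locus of the image of $y$, and trivialize the bundle over the remaining contractible set.

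\section{Changing the statistics of all orbits}\label{moving}

\subsection{Spreading}
We begin with the local construction.

\begin{lemma}\label{local}
Let $x_0\in N\setminus\Sigma_N$. Its orbit has arbitrarily small invariant open neighborhoods $Y\subset M$ with the following property. There is an admissible sequence $(h_n)$, equal to the identity outside $Y$, such that $(h_n)_*m_x$ converges uniformly in $x\in M$ to a measure $P_x$. For $x\in Y\cap N$, the measure $P_x$ is carried by $Y\cap N$ and is absolutely continuous with respect to the Lebesgue measure of $N$.
\end{lemma}

\begin{proof}
We use the coordinates of (S1), with $Y=\{|u|<1\}$.

\smallskip\noindent\emph{Step 1: the limit measures.}
Let $\zeta$ be a smooth function equal to $1$ on $[0,\frac12]$, positive on $[0,1)$, and zero on $[1,\infty)$. Let $\Phi^s$ be the flow of the vector field $\zeta(|u|)u$ on $D$. It commutes with $\rho$. The formula $\kappa(z)=\Phi^s(e^{-s}z)$, for $s$ large, defines a radial diffeomorphism from $D$ onto $\{u\in D:|u|<1\}$. It is the identity on $\{|z|\leq\frac12\}$, and $\kappa(e^sz)=\Phi^s(\kappa(z))$. Since $\kappa$ is radial and $|\kappa(z)|\to1$ as $|z|\to\infty$, we have
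\begin{equation}\label{edge}
\sup_{|w|\leq1}|\kappa(z+w)-\kappa(z)|\longrightarrow0\quad\text{as }|z|\to\infty.
\end{equation}
Here and below, $w$ ranges over the closed unit ball of $D_0$. Define
$$\theta_w(u)=\kappa(\kappa^{-1}(u)+w)\ \text{ if }|u|<1,\qquad\theta_w(u)=u\ \text{ if }|u|\geq1.$$
By \eqref{edge}, $\theta_w(u)$ is continuous in $(w,u)$. Also $\rho\,\theta_w=\theta_{\rho w}\,\rho$. Let $\lambda$ be the normalized Lebesgue measure on the unit ball of $D_0$, and set
$$P_{[t,u]}:=\int m_{[0,\theta_w(u)]}\,d\lambda(w),\qquad P_x:=m_x\ \text{ for }x\notin Y.$$
If $u\in D_0$ and $|u|<1$, the law of $\theta_w(u)$ is absolutely continuous on the open unit ball of $D_0$. So $P_x$ has the stated properties.

\smallskip\noindent\emph{Step 2: amplification.}
Let $\beta:D\to[0,1]$ be smooth and radial, equal to $1$ for $|u|\leq\frac14$ and to $0$ for $|u|\geq\frac12$. For $L$ large,
$$\tau_w(u):=u+e^{-L}\beta(u)\,w$$
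is a diffeomorphism of $D$. In the coordinate $z=\kappa^{-1}(u)$, the map $\Phi^L\tau_w\Phi^{-L}$ reads $z\mapsto z+\beta(e^{-L}z)w$. This equals $z+w$ when $|z|\leq e^L/4$. Using \eqref{edge} for larger $z$, we get
\begin{equation}\label{amp}
\Phi^L\tau_w\Phi^{-L}(u)\longrightarrow\theta_w(u)\quad\text{as }L\to\infty,\text{ uniformly in }(w,u).
\end{equation}

\smallskip\noindent\emph{Step 3: a translation vector that is constant along long pieces of orbit.}
Fix $\eta\in(0,\frac1{10})$ and a smooth curve $w_0$ from $[0,1]$ to the unit ball of $D_0$ that vanishes near $0$ and $1$. The real number $a=k\alpha$ is Liouville. So there is a sequence of reduced fractions $p/q$, with $q\to\infty$, along which $\delta:=a-p/q$ satisfies $q^l\delta\to0$ for every $l$. All limits below are taken along this sequence. We assume $q|\delta|<\eta$, and we put $L=|\delta|^{-1/2}$.

Extend $w_0$ to $\R$ by the rule $w_0(\sigma+1)=\rho^pw_0(\sigma)$. For $t\in\R$, choose integers $i,j$ with $\lfloor qt\rfloor=iq+jp$, and set
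$$w(t):=\rho^{-i}\,w_0\Big(\frac{t-i-ja}{q\delta}\Big).$$
Replacing $(i,j)$ by $(i-p,j+q)$ decreases the argument of $w_0$ by $1$, so $w(t)$ does not depend on the choice. Write $\|y\|=\dist(y,\Z)$. Passing from $t$ to $t+1$ increases $i$ by $1$. If $\|qt\|>\eta$, then $\lfloor q(t+a)\rfloor=\lfloor qt\rfloor+p$, so passing from $t$ to $t+a$ increases $j$ by $1$. Therefore
\begin{equation}\label{w}
w(t+1)=\rho^{-1}w(t)\ \text{ for all }t,\qquad w(t+a)=w(t)\ \text{ if }\|qt\|>\eta.
\end{equation}

\smallskip\noindent\emph{Step 4: the conjugacy.}
Choose smooth $1$-periodic functions $\chi,\xi:\R\to[0,1]$ as follows. The function $\chi$ vanishes near $\Z$, and $\chi(y)=1$ for $\|y\|\geq\eta$. We have $\xi(y)=0$ for $\|y\|\leq4\eta$ and $\xi(y)=1$ for $\|y\|\geq5\eta$. Then $v(t):=\chi(qt)w(t)$ is smooth on $\R$, and its $l$-th derivative is $O(|\delta|^{-l})$. Define
$$H_t:=\Phi^{L\xi(qt)}\circ\tau_{v(t)}\circ\Phi^{-L},\qquad h[t,u]:=[t,H_t(u)].$$
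By \eqref{w}, $H_{t+1}=\rho^{-1}H_t\rho$. So $h$ is a well defined diffeomorphism, which we extend by the identity outside $Y$. We have
$$hS_\alpha h^{-1}[t,u]=[t+a,H_{t+a}H_t^{-1}(u)].$$
We check that $(t,u)\mapsto H_{t+a}H_t^{-1}(u)-u$ tends to zero with all its derivatives, on two open sets that cover $\R$.
\begin{itemize}
\item If $\|qt\|>2\eta$, then $v(t+a)=v(t)$. Hence $H_{t+a}H_t^{-1}=\Phi^{s(t)}$, where $s(t)=L\big(\xi(qt+q\delta)-\xi(qt)\big)$. The $l$-th derivative of $s$ is $O(q^{l+1}|\delta|^{1/2})$, which tends to $0$.
\item If $\|qt\|<3\eta$, then $\xi(qt)=\xi(qt+q\delta)=0$. Hence $H_{t+a}H_t^{-1}=\tau_{v(t+a)}\tau_{v(t)}^{-1}$. The $C^l$ norm of $(t,u)\mapsto\tau_{v(t)}(u)-u$ is $O(e^{-L}|\delta|^{-l})$, which tends to $0$.
\end{itemize}
Thus the maps $h$ form an admissible sequence.

\smallskip\noindent\emph{Step 5: the statistics.}
Let $\psi$ be a continuous invariant function on $M$. In our coordinates it is a $\rho$-invariant function of $u$. Put $\Psi(u,w)=\frac1k\sum_{i=0}^{k-1}\psi(\theta_{\rho^iw}(u))$. The inequality $\|qt\|\geq5\eta$ holds for a proportion $1-10\eta$ of the times $t$, and \eqref{amp} applies to $H_t$ at these times. With \eqref{w}, this gives
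$$\int\psi\,d(h_*m_{[0,u]})=\frac1k\int_0^k\psi(H_t(u))\,dt=\int_0^1\Psi(u,w(t))\,dt+O(\eta)+o(1),$$
uniformly in $u$, where $O(\eta)$ is at most $20\eta\sup|\psi|$.

The function $\Psi$ is $\rho$-invariant in $w$, so $\sigma\mapsto\Psi(u,w_0(\sigma))$ is $1$-periodic. On each interval where $\lfloor qt\rfloor$ is constant, the argument of $w_0$ in the definition of $w(t)$ is affine in $t$. It sweeps an interval of length $1/(q^2|\delta|)$, which tends to infinity. So the last integral tends to $\int_0^1\Psi(u,w_0(\sigma))\,d\sigma$, uniformly in $u$.

Now let $\eta\to0$, and choose the curves $w_0|_{[0,1]}$ so that their laws tend to $\lambda$. A diagonal argument gives an admissible sequence $(h_n)$ such that $\int\psi\,d((h_n)_*m_x)\to\int\psi\,dP_x$ uniformly in $x$, for every continuous invariant $\psi$. This means that $\overline{(h_n)_*m_x}\to P_x$ uniformly. Lemma \ref{compose} with $g=\Id$ ends the proof.
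\end{proof}

\begin{lemma}\label{spread}
Let $K\subset O\subset N\setminus\Sigma_N$ be invariant, with $K$ compact and $O$ open in $N$. Let $V_0,V_1$ be invariant open subsets of $N$ with $\overline{V_0}\subset V_1$. Let $G_1\subset G_2\subset\cdots$ be open subsets of $N$ that cover almost every point of $O$, and let $\eps>0$. Then there are an index $j$ and an admissible sequence $(h_n)$ of maps preserving $N$ such that, for all $n$,
$$h_n=\Id\text{ on }N\setminus O,\qquad h_n(V_0)\subset V_1,\qquad (h_n)_*m_x(G_j)>1-\eps\ \text{ for all }x\in K.$$
\end{lemma}

\begin{proof}
Suppose that $(h_n)$ and $(h'_n)$ are admissible, with uniform limits $P_x$ and $P'_x$ as in Lemma \ref{local}. By Lemma \ref{compose}, if $n'$ grows fast enough with $n$, then $(h_nh'_{n'})$ is admissible, with uniform limit $\int P_y\,dP'_x(y)$.

Cover $K$ by sets $Y_1,\dots,Y_\ell$ given by Lemma \ref{local}. Take them so small that each $Y_i\cap N$ lies in $O$, and either lies in $V_1$ or is disjoint from $V_0$. Number them so that those lying in $V_1$ come first. Compose the corresponding sequences as above, in the order $h^1\circ\cdots\circ h^\ell$. The resulting admissible sequence $(h_n)$ is the identity on $N\setminus O$. It sends $V_0$ into $V_1$, since the factors applied first fix $V_0$ and the others preserve $V_1$.

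Let $P_x$ be the limit for this sequence. We claim that for $x\in N\cap\bigcup Y_i$, the measure $P_x$ is absolutely continuous and is carried by $N\cap\bigcup Y_i$. We argue by induction on $\ell$, writing $P_x=\int P^-_y\,dP^\ell_x(y)$, where $P^-$ is the limit for the first $\ell-1$ factors. If $x\notin Y_\ell$, then $P^\ell_x=m_x$, so $P_x=P^-_x$. If $x\in Y_\ell$, then $P^\ell_x$ is absolutely continuous, and each $P^-_y$ is either absolutely continuous or equal to $m_y$. The claim follows, since the average of $m_y$ with respect to an absolutely continuous measure is absolutely continuous.

So the lower semi-continuous functions $x\mapsto P_x(G_j)$ increase to $1$ on $K$. By compactness there is $j$ with $P_x(G_j)>1-\eps$ on $K$. If $x_n\to x$ in $K$, then $(h_n)_*m_{x_n}\to P_x$, and hence $\liminf_n(h_n)_*m_{x_n}(G_j)>1-\eps$. It remains to discard finitely many terms of the sequence.
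\end{proof}

\subsection{Pushing}
Once the orbits are spread, a diffeomorphism that commutes with the action can carry all of them to a given open set for most of the time.

\begin{lemma}\label{push}
Let $\Sigma_N\subset A\subset V\subset N$, where $A$ is compact and invariant, and $V$ is open in $N$, invariant and non-empty. Let $\eps>0$. There is an admissible sequence $(h_n)$ of maps preserving $N$, equal to the identity on $A$, such that $(h_n)_*m_x(V)>1-\eps$ for all $x\in N$ and all $n$.
\end{lemma}

\begin{proof}
Adding an orbit to $A$, we may assume $A\neq\emptyset$. Let $V_0$ and $V_1$ be the open $\eta$- and $2\eta$-neighborhoods of $A$ in $N$, for an invariant metric. Choose $\eta$ so that $\overline{V_1}\subset V$ and the frontier of $V_1$ has measure zero.

Let $W$ be a component of $R_N\setminus\overline{V_1}$. It is invariant. Since $R_N$ is connected and meets $V_1$, the closure of $W$ meets $\overline{V_1}$, so $W$ meets $V$. Apply (S3) to $W$ and a point of $W\cap V$, obtaining a chart $U_W\times\T$. Exhaust the union of these charts by an increasing sequence of relatively compact invariant open sets $L_j$. The sets $G_j=V_1\cup L_j$ cover almost every point of $N$. Lemma \ref{spread}, with $K=N\setminus V_0$ and $O=N\setminus A$, gives an index $j$ and a sequence $(h'_n)$.

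In each of the finitely many charts that meet $\overline{L_j}$, take the vector field $(-u,0)$. Multiply it by a compactly supported function of $u$ that equals $1$ on the cone over $\overline{L_j}$. This gives an invariant vector field on $N$ that vanishes on $V_1$. If $N\neq M$, extend it to a field on $M$ tangent to the boundary, and average over the action. Its flow at a large time is a diffeomorphism $\tau$ that commutes with $S$, fixes $V_1$ pointwise, and sends $G_j$ into $V$.

The sequence $h_n=\tau h'_n$ is admissible and is the identity on $A$. If $x\in V_0$, it sends the whole orbit of $x$ into $V_1$. If $x\in K$, then $(h_n)_*m_x(V)\geq(h'_n)_*m_x(G_j)>1-\eps$.
\end{proof}

\subsection{Concentrating}
In this subsection we assume $\Sigma\neq\emptyset$. Let $\varrho(x)$ be the distance from $x$ to $\Sigma$ for an invariant Riemannian metric, and put $\Sigma^\eta=\{\varrho<\eta\}$.

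\begin{lemma}\label{conc}
Let $W\subset R_M$ be open, invariant and connected. Let $\nu$ be an invariant probability measure carried by $\overline W$, and let $\eta,\eps>0$. There are open sets $G_1\subset G_2\subset\cdots$, covering almost every point of $W$, with the following property. For each $j$ there are an admissible sequence $(g_n)$, equal to the identity outside $W$, and open sets $T_n$, such that:
\begin{enumerate}
\item[(a)] $d_w((g_n)_*m_x,\nu)<\eps$ for all $x\in G_j$ and all large $n$;
\item[(b)] $\mathcal H^s_\infty(T_n)\to0$ for every $s>1$;
\item[(c)] $\varrho(g_n(x))<\varrho(x)+\eta$ whenever $g_n(x)\notin T_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a chart $U\times\T\subset W$ as in (S3). By Vitali's theorem, almost every point of $U$ is covered by disjoint open balls $B_i\Subset U$, so small that $\varrho$ varies by less than $\eta$ on each $B_i\times\T$. Let $B_{i,j}$ be the ball $B_i$ shrunk about its center by the factor $j/(j+1)$. Put $G_j=\bigcup_{i\leq j}B_{i,j}\times\T$, and fix $j$.

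Since $\nu=\bar\nu$ and $U\times\T$ is dense in $\overline W$, there is a finite convex combination $\nu'=\sum_la_lm_{(y_l,0)}$, with $y_l\in U$ and $a_l>0$, such that $d_w(\nu',\nu)<\eps/3$. Choose disjoint open intervals $I_l\subset(0,1)$ of lengths $a_l$, and compact subintervals $I_l'\subset I_l$ of total length greater than $1-\eps/3$. We call \emph{cells} the convex sets $Q=\overline{B_{i,j}}\times I'_l$ with $i\leq j$. Let $c_Q$ be the center of $Q$. Choose points $c'_Q\in\{y_l\}\times(0,1)$ so that all the points $c_Q$ and $c'_Q$ are distinct.

The manifold $U\times(0,1)$ is connected and has dimension at least two. So we can join each $c_Q$ to $c'_Q$ by pairwise disjoint embedded arcs. We prolong and thicken the arcs to disjoint tubes $[-1,2]\times\mathbb D^{d-1}\subset U\times(0,1)$, in whose coordinates $c_Q=(0,0)$ and $c'_Q=(1,0)$. Fix a diffeomorphism of $[-1,2]\times\mathbb D^{d-1}$ that is the identity near the boundary and is the translation by $(1,0)$ near $(0,0)$. For $0<\sigma<1$, conjugate it by $(s,z)\mapsto(s,\sigma z)$, apply the result in each tube, and extend by the identity. We get a diffeomorphism $\Gamma_\sigma$ of $U\times(0,1)$, supported in the union $\hat T_\sigma$ of the thin tubes $(-1,2)\times\{|z|<\sigma\}$. For some $c>0$ independent of $\sigma$, it sends the ball $B(c_Q,c\sigma)$ into an $O(\sigma)$-neighborhood of $c_Q'$.

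Let $X$ be a vector field with compact support in $\bigcup_{i\leq j,\,l}B_i\times I_l$, such that $X(z)=c_Q-z$ on each cell $Q$. For a large constant $C$, its flow $X^t$ at time $t=\log(C/\sigma)$ sends each $Q$ into $B(c_Q,c\sigma)$. Put $\hat g=\Gamma_\sigma\circ X^t$. The derivatives of a flow grow at most exponentially in time. So for each $k$, the $C^k$ norms of $\hat g$ and $\hat g^{-1}$ are bounded by a polynomial in $1/\sigma$. Their supports lie in a fixed compact subset of $U\times(0,1)$.

Choose $p_n/q_n$ with $q_n\geq2$ and $|\alpha-p_n/q_n|<q_n^{-n}$, and take $\sigma=q_n^{-\sqrt n}$. For $i\in\Z$ define
$$g_n\Big(u,\frac{i+s}{q_n}\Big)=\Big(u',\frac{i+s'}{q_n}\Big),\qquad\text{where }(u',s')=\hat g(u,s),$$
and extend by the identity. Let $T_n$ be the union of the $q_n$ corresponding copies of $\hat T_\sigma$. The map $g_n$ commutes with $S_{1/q_n}$, so
$$g_nS_\alpha g_n^{-1}=S_{p_n/q_n}\circ\big(g_nS_{\alpha-p_n/q_n}g_n^{-1}\big).$$
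The $C^k$ distance from the last factor to the identity is at most $C_k(q_n/\sigma)^{C_k}q_n^{-n}$, with $C_k$ independent of $n$. This tends to $0$, so $(g_n)$ is admissible.

Let $x\in G_j$. For each $l$, the orbit of $x$ spends a proportion $|I'_l|$ of its time in copies of a cell that $g_n$ sends $O(\sigma)$-close to the orbit $\{y_l\}\times\T$. Hence $\overline{(g_n)_*m_x}$ is within $\eps/3+o(1)$ of $\nu'$, uniformly in $x$. Lemma \ref{compose} with $g=\Id$ gives (a).

The set $T_n$ is covered by $O(q_n/\sigma)$ sets of diameter $O(\sigma)$. So $\mathcal H^s_\infty(T_n)=O\big(q_n^{1-(s-1)\sqrt n}\big)$, which gives (b).

Finally, if $g_n(x)\notin T_n$, then $x$ has been moved only by the flow of $X$. This flow preserves each $B_i\times\T$ and fixes all other points, which gives (c).
\end{proof}

\begin{mainlemma}
Let $\nu$ be an invariant probability measure carried by $\Sigma$. Let $V$ be a neighborhood of $\Sigma$, and let $\eps>0$ and $s>1$. There are $g\in\Diff^\infty(M)$, with $gS_\alpha g^{-1}$ arbitrarily $C^\infty$-close to $S_\alpha$, and an open set $T$ with $\mathcal H^s_\infty(T)<\eps$, such that
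$$d_w(g_*m_x,\nu)<5\eps\qquad\text{whenever }g(x)\notin V\cup T.$$
If $\Sigma$ is connected, one can take $T=\emptyset$.
\end{mainlemma}

\begin{proof}
Choose $\eta$ with $\Sigma^{4\eta}\subset V$. Define
$$
\begin{array}{lll}
O=M\setminus\Sigma,&K=M\setminus\Sigma^\eta&\text{if $\Sigma$ is disconnected,}\\[2pt]
O=\Sigma^{4\eta}\setminus\Sigma,&K=\overline{\Sigma^{3\eta}}\setminus\Sigma^\eta&\text{if $\Sigma$ is connected.}
\end{array}
$$
In both cases $W=R_M\cap O$ is connected by (S2), has full measure in $O$, and contains $\Sigma$ in its closure. Take the sets $G_j$ of Lemma \ref{conc}. Lemma \ref{spread}, with $N=M$, $V_0=\Sigma^\eta$ and $V_1=\Sigma^{2\eta}$, gives an index $j$ and a sequence $(h_n)$. For this index, Lemma \ref{conc} gives $(g_n)$ and $(T_n)$.

Fix a large $n$ and put $T=T_n$. Then take $n'$ much larger, and put $g'=g_nh_{n'}$. By Lemma \ref{compose}, $g'S_\alpha g'^{-1}$ is as close to $S_\alpha$ as we wish. For $x\in K$, the measure $g'_*m_x$ is within $\eps$ of an average of the measures $(g_n)_*m_y$, in which the points $y\in G_j$ have weight greater than $1-\eps$. By (a) and the convexity of $d_w$,
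\begin{equation}\label{good}
d_w(g'_*m_x,\nu)<3\eps\quad\text{for all }x\in K.
\end{equation}

Suppose that $\Sigma$ is disconnected, and take $g=g'$. If $x\notin K$, then $h_{n'}(x)\in\Sigma^{2\eta}$, so $g(x)\in\Sigma^{3\eta}\cup T\subset V\cup T$ by (c). This proves the claim.

Suppose that $\Sigma$ is connected. Then $g'$ preserves $\Sigma^{4\eta}$. Apply Lemma \ref{push} with $N=M$, the compact set $A=\overline{\Sigma^\eta}$ and the open set $\Sigma^{3\eta}$. Call the resulting sequence $(h''_n)$, and take $g=g'h''_{n''}$ with $n''$ large. If $x\in A$, then $g(x)=g'(x)\in V$. If $x\notin A$, then $(h''_{n''})_*m_x$ gives no mass to $A$, so it gives mass greater than $1-\eps$ to $K$. Lemma \ref{compose} and \eqref{good} then give $d_w(g_*m_x,\nu)<5\eps$.
\end{proof}

\section{Invariant measures and fixed points of a generic map}

Every $f\in\Lambda$ preserves each boundary component, since rotations do. Let $\mathcal M_f(N)$ be the set of $f$-invariant probability measures on $N$. For $x\in N$ put
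$$\omega^N_f(x):=\dist(x,f(x))\cdot\dist(x,\partial N),\qquad\text{with }\dist(x,\emptyset)=1.$$
This function is continuous in $(f,x)$, is at most $1$, and vanishes exactly on $(\Fix(f)\cap N)\cup\partial N$.

\begin{proposition}\label{erg}
The ergodic measures of a generic $f\in\Lambda$ are those listed in Theorem \ref{A}.
\end{proposition}

\begin{proof}
Define
$$\Delta_N(f):=\min\Big\{\max_{\mu\in\mathcal M_f(N)}\int\omega^N_f\,d\mu\ ,\ \operatorname{diam}\mathcal M_f(N)\Big\}.$$
If $f_n\to f$, every accumulation point of $f_n$-invariant measures is $f$-invariant. So $\Delta_N$ is upper semi-continuous. We show that $\Delta_N$ takes arbitrarily small values near any rotation, which we write as $S_\alpha$. Let $\eps>0$.

If $\Sigma_N\neq\emptyset$, let $V$ be an invariant open neighborhood of $\Sigma_N$ in $N$ on which $\omega^N_{S_\alpha}<\eps$. If $\Sigma_N=\emptyset$, fix $x_0\in N$ and let $V=\{y\in N:d_w(m_y,m_{x_0})<\eps\}$. Take $(h_n)$ from Lemma \ref{push} with $A=\Sigma_N$, and put $f_n=h_nS_\alpha h_n^{-1}$. Every $\mu\in\mathcal M_{f_n}(N)$ is an average of measures $(h_n)_*m_x$ with $x\in N$. In the first case, $\int\omega^N_{f_n}d\mu\leq2\eps+o(1)$. In the second case, Lemma \ref{compose} gives $d_w(\mu,m_{x_0})\leq2\eps+o(1)$. In both cases $\Delta_N(f_n)\leq4\eps+o(1)$.

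Hence a generic $f$ satisfies $\Delta_N(f)=0$ for each of the finitely many $N$. Consider the compact $f$-invariant set $Z_N=(\Fix(f)\cap N)\cup\partial N$. If $Z_N=\emptyset$, then $\omega_f^N>0$, so $f|_N$ is uniquely ergodic. If $Z_N\neq\emptyset$, then $Z_N$ carries every measure of $\mathcal M_f(N)$. This is clear if the first term of the minimum vanishes. If the second term vanishes, it holds because $Z_N$ carries at least one invariant measure. Applying this to $N=M$, and then to each boundary component, gives the proposition.
\end{proof}

\begin{lemma}\label{fix}
Assume that $r\geq1$ or $F=\emptyset$. For every $f\in\Lambda$ close enough to a rotation $f_0$, there is a homeomorphism $\iota_f:\Fix(f_0)\to\Fix(f)$ that depends continuously on $f$. For each boundary component $C$, we have $\iota_f(x)\in C$ if and only if $x\in C$.
\end{lemma}

\begin{proof}
The case $F=\emptyset$ is clear. Let $r\geq1$, and write $f_0=S_\alpha$. Use an invariant metric that is a product near the boundary. Then $F$ is a compact submanifold with $\partial F=F\cap\partial M$, whose components may have different dimensions. A tubular neighborhood of $F$ is a disc bundle, and it meets $\partial M$ in the fibers over $\partial F$. In it, $S_\alpha(x,v)=(x,A_xv)$ with $A_x$ linear. Since $\alpha$ is irrational, $A_x-\Id$ is invertible.

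Embed the normal bundle in a trivial Euclidean bundle, and let $\Pi_x$ be the orthogonal projection onto its fiber at $x$. For $f$ close to $f_0$, all fixed points of $f$ are near $F$. Write $f(x,v)=(x',v')$. By the implicit function theorem, the equation $\Pi_xv'=v$ has a unique small solution $v=\gamma_f(x)$, continuous in $(f,x)$. Put $\iota_f(x)=(x,\gamma_f(x))$. Then $\Fix(f)\subset\iota_f(F)$.

If $f$ is itself a rotation, then $\Fix(f)$ is a copy of $F$ that meets $\partial M$ exactly in its boundary. The inclusion above then gives a continuous injection $F\to F$ that sends boundary to boundary and interior to interior. By invariance of domain, it sends each component of top dimension onto such a component, and so it permutes these components. By downward induction on the dimension, it is onto. Thus $\Fix(f)=\iota_f(F)$ for rotations. By density and continuity, the same holds for all $f\in\Lambda$ near $f_0$.
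\end{proof}

\section{Proof of Theorem \ref{B}}

We first construct the set $E$ and prove (i). Write $\omega_f=\omega_f^M$. Let $\mathcal M'_f$ be the set of $f$-invariant probability measures carried by $\Sigma_f$, that is, those with $\int\omega_f\,d\mu=0$. Choose closed balls $\mathcal B_j\subset\mathcal M_1(M)$, with centers $\nu_j$ and radii $\eps_j\to0$, such that each measure lies in infinitely many of them. Let $\mathcal U_j$ be the set of maps $f\in\Lambda$ that satisfy one of the following conditions.
\begin{enumerate}
\item $\mathcal M'_f\cap\mathcal B_j=\emptyset$.
\item There are $n\geq j$ and an open set $T$, with $\mathcal H_\infty^{1+1/j}(T)<2^{-j}$, such that
$$d_w(e^f_n(x),\nu_j)<2\eps_j\quad\text{for all }x\notin T\text{ with }\omega_f(x)\geq1/j.$$
If $\Sigma$ is connected or empty, we also require $T=\emptyset$.
\end{enumerate}
Both conditions are open in $f$, by the compactness of $\mathcal B_j$ and of $M\setminus T$.

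To see that $\mathcal U_j$ is dense, take a rotation, written as $S_\alpha$, that fails (1). There is an invariant measure $\nu\in\mathcal B_j$ carried by $\Sigma$. Apply the Main Lemma to $\nu$, with
$$V=\Big\{\omega_{S_\alpha}<\frac1{2j}\Big\},\qquad s=1+\frac1j,\qquad\eps<\min\Big(\frac{\eps_j}5,2^{-j}\Big).$$
If $f=gS_\alpha g^{-1}$ is close enough to $S_\alpha$, then $\omega_f<1/j$ on $V$. By \eqref{unif}, $f$ satisfies (2) for all large $n$.

Now let $f\in\bigcap_j\mathcal U_j$ satisfy Proposition \ref{erg}. If $\Sigma_f=\emptyset$, then $f$ is uniquely ergodic and we take $E=\emptyset$. Otherwise every invariant measure belongs to $\mathcal M'_f$. For each $j$ such that $\mathcal B_j$ meets $\mathcal M'_f$, choose $n_j$ and $T_j$ as in (2). For the other $j$ put $T_j=\emptyset$. Define
$$E:=\bigcap_{i\geq1}\bigcup_{j\geq i}T_j.$$
Let $s>1$. A cover that witnesses the bound in (2) consists of sets of diameter less than $1$, so $\mathcal H^s_\infty(T_j)<2^{-j}$ as soon as $1+1/j\leq s$. Therefore $\mathcal H^s_\infty(E)=0$, and $E$ has Hausdorff dimension at most one. In case (i), $E$ is empty.

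Let $\nu$ be $f$-invariant, and restrict to the infinitely many $j$ with $\nu\in\mathcal B_j$. If $x\notin\Sigma_f\cup E$, then $\omega_f(x)\geq1/j$ and $x\notin T_j$ for all large $j$. Hence $d_w(e^f_{n_j}(x),\nu)<3\eps_j\to0$, as required.

It remains to prove the lower bound in (ii). We use the classical construction of invariant continua that goes back to Birkhoff; compare \cite{PM97}. Let $f$ belong to the open and dense set given by Lemma \ref{fix}. Then $\Sigma_f$ has the same finite number of components as $\Sigma$. Let $A$ be one of them, and let $A'=\Sigma_f\setminus A$. Both sets are non-empty, compact and $f$-invariant. Fix $0<\eps<\dist(A,A')$, and let $O=\{x:\dist(x,A)<\eps\}$.

Take rotations $f_n\to f$, each with its circle action. There are points $x_n$ whose circle orbits lie in arbitrarily small neighborhoods of $A$ as $n\to\infty$. Indeed, we can take $x_n$ in a boundary component contained in $A$ if there is one. Otherwise we take a fixed point of $f_n$ given by Lemma \ref{fix}.

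Follow a path from $x_n$ to $A'$, and stop at the first point whose circle orbit is not contained in $O$. The circle orbits of the points visited form an $f_n$-invariant continuum $K_n\subset\overline O$ that contains a point at distance $\eps$ from $A$. Let $K$ be a Hausdorff limit of a subsequence. It is an $f$-invariant continuum in $\overline O$, on which $\dist(\cdot,A)$ takes the values $0$ and $\eps$.

The set $K\setminus A$ is disjoint from $\Sigma_f$, and the Lipschitz function $\dist(\cdot,A)$ maps it onto $(0,\eps]$. So it has Hausdorff dimension at least one. The orbits of its points stay in $\overline O$, so their empirical measures do not accumulate on any invariant measure carried by $A'$. These points do not oscillate maximally. \qed

\section{Proof of Theorem \ref{A}}

The list of ergodic measures is Proposition \ref{erg}. The Lebesgue measure of $\Fix(f)$ is an upper semi-continuous function of $f$, and it vanishes on rotations. So it vanishes for a generic $f\in\Lambda$. Since $d\geq2$, the set $\Sigma_f\cup E$ of Theorem \ref{B} then has measure zero. Every point outside this set oscillates maximally. \qed

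\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion is Lemma \ref{fix}. By Theorem \ref{A}, a generic map has exactly one ergodic measure if $\#F+b\leq1$, and at least two otherwise. In the second case, a point that oscillates maximally is non-statistical.
\end{proof}

\section{Proof of Theorem \ref{C}}

We use the following form of Herman's last geometric theorem. Recall that an irrational number is Diophantine exactly when it is not Liouville.

\begin{theorem*}[Herman; Fayad and Krikorian \cite{FK09}]
Let $G$ be a $C^\infty$ diffeomorphism of $\T\times\R$, isotopic to the identity, such that every essential simple closed curve meets its image. Suppose that $G$ preserves $\T\times\{0\}$ and has a Diophantine rotation number on it. Then this circle is accumulated by smooth invariant curves whose union has positive measure, and on which $G$ is smoothly conjugate to rotations.
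\end{theorem*}

Let $f\in\AK^\infty_\alpha$. If $\alpha=p/q$, then $f^q=\Id$ and all empirical measures converge. Assume that $\alpha$ is Diophantine, and let $f_n\to f$ be conjugates of $S_\alpha$. By continuity, the rotation number of $f$ on $\T\times\{0\}$ is $\pm\alpha$.

Consider the folding map
$$\pi:\T\times\R\to\mathbb A,\qquad\pi(t,u)=\big(t,\sin^2(\pi u/2)\big).$$
Lift $f$ and $f_n$ to homeomorphisms $G$ and $G_n$ that preserve each strip $\T\times[i,i+1]$, $i\in\Z$. Then $G_n\to G$ uniformly. Near $y=0$, the second coordinate of $f$ has the form $y\,c(t,y)$, with $c$ smooth and positive. So near $u=0$, the second coordinate $u'$ of $G$ satisfies
$$\sin(\pi u'/2)=\sin(\pi u/2)\sqrt{c\big(t,\sin^2(\pi u/2)\big)}.$$
The same argument applies at the other integers and to $f^{-1}$. Hence $G$ is a $C^\infty$ diffeomorphism. It preserves the orientation and both ends, so it is isotopic to the identity.

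Each $f_n$ preserves a smooth positive density. Hence $G_n$ preserves a Radon measure of full support, as well as each circle $\T\times\{i\}$. It therefore cannot move an essential simple closed curve off itself. Since disjointness from the image is an open condition, neither can $G$.

The theorem above now gives a set of positive measure of points whose empirical measures under $G$ converge. Its image by $\pi$ has positive measure and consists of points whose empirical measures under $f$ converge. As $f$ has an invariant measure on each boundary circle, these points do not oscillate maximally. The converse statement for Liouville $\alpha$ is part of Theorem \ref{A}. \qed

\end{document}
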